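\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cCloc}{\mathcal{C}^{\mathrm{loc}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title{Complete $3$-manifolds without Cauchy spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cauchy spinor on a Riemannian $3$-manifold amounts to an orthonormal frame of divergence-free vector fields. Every oriented hypersurface of a hyperk\"ahler $4$-manifold has one, and Bryant asked which metrics do. We find an obstruction. The Schwarzschild metric carries a Cauchy spinor if and only if its mass is non-negative. Using the same mechanism, we show that every open oriented $3$-manifold has complete real-analytic metrics without Cauchy spinors, which therefore cannot be isometrically immersed in any hyperk\"ahler $4$-manifold. On a closed oriented $3$-manifold, every metric acquires a Cauchy spinor in any prescribed homotopy class after an arbitrarily $C^0$-small conformal change. This answers a question of Lin.
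\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The existence problem for Cauchy spinors}
A non-zero spinor $\psi$ on a Riemannian spin manifold $(M,g)$ is called a \emph{Cauchy spinor}, or generalized Killing spinor, if
\begin{align}\label{gks}
\nabla_X\psi=-\tfrac12A(X)\cdot\psi,&&(\forall)X\in TM,
\end{align}
for some symmetric endomorphism field $A$. Parallel spinors restrict to Cauchy spinors on hypersurfaces, and in the real-analytic category every Cauchy spinor arises in this way \cite{AMM}.

On a simply connected surface, solving \eqref{gks} is equivalent to finding an isometric immersion in $\RR^3$ \cite{Fr}. By Hilbert's theorem, the hyperbolic plane has no Cauchy spinor. In dimension $3$ the role of $\RR^3$ is played by an arbitrary, possibly incomplete, hyperk\"ahler $4$-manifold. Cauchy spinors then correspond to orthonormal frames of divergence-free vector fields \cite{MS}, which is a system of three equations in three unknowns. Bryant \cite[Remark 3]{Br} asked which Riemannian $3$-manifolds admit such a frame, locally or globally. To our knowledge, no example without one was known.

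Flamencourt and Moroianu \cite{FM} reformulated \eqref{gks} as the equation
\begin{align}\label{flat}
0=\mathrm{R}(X,Y)+*d^\nabla A(X,Y)+A(X)\wedge A(Y),&&(\forall)X,Y\in TM,
\end{align}
which says that a certain metric connection is flat. Following them, we write $\cCloc_M$ for the set of its smooth symmetric solutions. If this set is empty, there is no Cauchy spinor for any spin structure on $M$.

\subsection*{A Hilbert-type theorem in dimension three}
Our main result is Theorem~\ref{main}:
\begin{quote}\itshape
Every connected non-compact oriented $3$-manifold $M$ has a complete Riemannian metric for which $\cCloc_M=\emptyset$.
\end{quote}
Such a metric has no divergence-free orthonormal frame and no isometric immersion in a hyperk\"ahler $4$-manifold. No growth or symmetry condition is imposed on the solutions. The conclusion persists under small perturbations of the metric, so there are real-analytic examples.

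The source of the obstruction is a relation between Cauchy spinors and the sign of the mass. The spatial Schwarzschild metric of mass $m\geq0$ is a hypersurface of $\RR^4$, so it has Cauchy spinors. We show in Theorem~\ref{mass} that for $m<0$ it has none.

The proof compares two inequalities. Where $\Scal\geq0$, the tensor $\tr(A)\Id-A$ is divergence-free and semi-definite. Its flux through a fixed surface then bounds from above a weighted $L^1$ norm of the non-umbilical part of $A$ along the spheres around the singularity. On the other hand, the frame restricts to these spheres as three approximately conformal vector fields with large divergence. A Calder\'on--Zygmund estimate turns this into a lower bound, which diverges at the singularity. To obtain complete examples, we cap off infinitely many such singularities and place them so that their fluxes add up on one compact disc.

\subsection*{Closed manifolds}
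We do not decide Bryant's question for closed manifolds. There, Lin \cite{Lin} proved that every metric admits a divergence-free frame which is orthonormal up to a positive function. He asked which homotopy classes of framings contain such a frame. We prove in Theorem~\ref{conformal} that all of them do, and that the function can be taken uniformly as close to $1$ as we wish. Hence on a closed manifold no obstruction to Cauchy spinors is stable under $C^0$-small conformal changes.

\subsection*{Related results}
Cauchy spinors on the round $\Sph^3$ are studied in \cite{MS,FM}, and invariant ones on three-dimensional Lie groups in \cite{Ar}. Divergence-free frames are the boundary values of hyperk\"ahler triples \cite{FLS}. The definiteness of $\tr(A)\Id-A$ for $\Scal>0$ is the key point of the deformation theorem in \cite{FM}. For hypersurfaces of Euclidean space, integral formulas involving this tensor go back to Reilly \cite{Re}, and they underlie the positive mass theorems of \cite{La,HW}. Our test functions are modelled on the fundamental solution $\sqrt{|x|}$ of the $2$-Hessian equation in $\RR^3$, see \cite{TW}. Section~\ref{closed} uses the Nash--Kuiper method \cite{Na,Ku}, with the corrugation profile of \cite{CDS}.

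\section{Preliminaries}

All $3$-manifolds are oriented, and all objects are smooth unless stated otherwise. We use the metric to identify vectors with $1$-forms, and symmetric bilinear forms with endomorphisms.

\subsection{Cauchy spinors and frames}
We need three known facts.

First, a symmetric $A$ solves \eqref{flat} if and only if the metric connection $\nabla_XY+A(X)\times Y$ is flat, if and only if \eqref{gks} has non-zero local solutions \cite[Section 2]{FM}. So on a simply connected domain, every $A\in\cCloc_M$ yields an orthonormal frame $(\xi_1,\xi_2,\xi_3)$ with
\begin{equation}\label{frame}
\nabla_X\xi_k=-A(X)\times\xi_k.
\end{equation}

Second, an oriented orthonormal frame determines a spin structure and, up to sign, a unit spinor. This is a Cauchy spinor if and only if the three vector fields are divergence-free \cite[Section 2]{MS}.

Third, every $A\in\cCloc_M$ satisfies the contracted Gauss and Codazzi equations \cite[proof of Corollary 3.1]{AMM}:
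\begin{align}\label{cgc}
\tr(A)^2-|A|^2=\Scal,&&\dv\big(\tr(A)\Id-A\big)=0,
\end{align}
where $|A|^2=\tr(A^2)$.

\subsection{A convex cone}
Let $\Gamma$ be the set of symmetric endomorphisms $B$ with $\tr B\geq|B|$, and let $\Gamma^\circ$ be its interior. This is a convex cone containing the non-negative endomorphisms, and $\Gamma^\circ+\Gamma\subset\Gamma^\circ$. By the Cauchy--Schwarz inequality,
\begin{align}\label{dual}
\langle\tr(A)\Id-A,B\rangle\geq|A|\,(\tr B-|B|)\geq0,&&(\forall)A,B\in\Gamma.
\end{align}

\begin{definition}
A function $u$ is \emph{admissible} if $\Hess u\in\Gamma^\circ$ at every point.
\end{definition}

To a unit vector $n$ we associate two non-proportional elements of $\partial\Gamma$:
\begin{align*}
N_0:=2\,\Id-3\,n\otimes n,&&N_1:=n\otimes n.
\end{align*}
Their combinations with positive coefficients lie in $\Gamma^\circ$. In a suitable orthonormal basis whose last vector is $n$, a symmetric endomorphism $A$ takes the form below, and we define $e(A,n)$ by
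\begin{align*}
A=\begin{bmatrix}a+s&0&b_1\\0&a-s&b_2\\b_1&b_2&c\end{bmatrix},&&e(A,n):=\sqrt{s^2+b_1^2+b_2^2}.
\end{align*}
Note that $e(-A,n)=e(A,n)$.

\begin{lemma}\label{alg}
For every unit vector $X\perp n$ we have $|X\times A(X)|\leq e(A,n)$. If $A\in\Gamma$ and $\alpha,\beta\geq0$, then
\[
\langle\tr(A)\Id-A,\ \alpha N_0+\beta N_1\rangle\geq4\sqrt{\alpha\beta}\;e(A,n).
\]
\end{lemma}
\begin{proof}
The first claim follows from $|A(X)-aX|\leq e(A,n)$. The scalar products of $\tr(A)\Id-A$ with $N_0$ and $N_1$ are $2(a+2c)$ and $2a$, and both are non-negative by \eqref{dual}. Moreover
\[
0\leq\tr(A)^2-|A|^2=2a(a+2c)-2e(A,n)^2.
\]
We conclude by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{The flux inequality}
Let $A\in\cCloc_M$. At points where $\Scal\geq0$, Equation \eqref{cgc} shows that $A\in\Gamma\cup-\Gamma$. At such points we set
\[
P:=\sgn(\tr A)\,\big(\tr(A)\Id-A\big).
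\]
By \eqref{dual}, $\langle P,B\rangle\geq0$ for all $B\in\Gamma$. In particular $P\geq0$.

\begin{lemma}\label{flux}
Let $\Omega\subset M$ be a compact domain with piecewise smooth boundary $\partial_0\Omega\cup\partial_1\Omega$, on which $\Scal\geq0$. Let $u$ be a function whose gradient is normal and inward pointing along $\partial_1\Omega$. Then for every $A\in\cCloc_M$,
\[
\int_\Omega\langle P,\Hess u\rangle\leq3\int_{\partial_0\Omega}|A|\,|du|.
\]
\end{lemma}
\begin{proof}
If $B\in\Gamma$ and $B'\in-\Gamma$, then $|B+B'|\leq\tr(B-B')\leq\sqrt3\,|B-B'|$. So the map $B\mapsto\sgn(\tr B)B$ is Lipschitz on $\Gamma\cup-\Gamma$, and $P$ is Lipschitz on $\Omega$. On $\{A\neq0\}$ the sign of $\tr A$ is locally constant, so $\dv P=0$ there by \eqref{cgc}. On $\{A=0\}$ the derivative of $P$ vanishes almost everywhere. Therefore
\[
\int_\Omega\langle P,\Hess u\rangle=\int_{\partial\Omega}\langle P(\nabla u),n\rangle,
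\]
where $n$ is the outward normal. The integrand is non-positive on $\partial_1\Omega$ because $P\geq0$. It is at most $(\sqrt3+1)|A|\,|du|$ on $\partial_0\Omega$.
\end{proof}

\section{Cauchy spinors and the sign of the mass}

In this section we consider metrics of the form
\begin{align}\label{rot}
g=\frac{dr^2}{1-2m(r)/r}+r^2g_{\Sph^2},&&2m(r)<r,
\end{align}
on $(0,r_1]\times\Sph^2$. The function $m$ is the Hawking mass of the spheres $\Sigma_r=\{r\}\times\Sph^2$, and $\Scal=4m'/r^2$.

\begin{theorem}\label{mass}
Assume that $\Scal\geq0$ and that $m$ is negative somewhere. Then Equation \eqref{flat} has no symmetric solution on $(0,r_1]\times\Sph^2$. In particular, the Schwarzschild metric of constant mass $m$ on $\{r>\max(0,2m)\}$ carries a Cauchy spinor if and only if $m\geq0$.
\end{theorem}

The Schwarzschild metric is scalar-flat, so $A=0$ solves \eqref{cgc} for every $m$. Thus the obstruction does not come from the contracted equations alone. We shall prove a quantitative version of the theorem which is stable under perturbations.

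\subsection{Radial admissible functions}
A dot denotes the derivative with respect to radial arc length, so $\dot r=\sqrt{1-2m/r}$. The sphere $\Sigma_r$ has Weingarten map $\nabla n=(\dot r/r)\Id$. Given a function $\chi(r)$, let $u$ be a radial function with $\dot u=\chi r^{-1/2}$. Its Hessian has the radial eigenvalue $\ddot u$ and the tangential eigenvalue $\dot u\,\dot r/r$, hence
\begin{equation}\label{hess}
\Hess u=\dot r\,r^{-3/2}\left(\tfrac12\chi\,N_0+r\chi'\,N_1\right).
\end{equation}
So $u$ is admissible, whatever $m$ is, as soon as $\chi>0$ and $\chi'>0$. We call $\chi$ a \emph{weight} if
\begin{align*}
\chi>0,&&\chi'>0,&&\chi(r)=|\log r|^{-1/2}\ \text{ for small }r.
\end{align*}

\subsection{Almost conformal vector fields on the two-sphere}
For a vector field $Y$ on the unit sphere $\Sph^2$, let $SY$ be the symmetric part of the endomorphism $\nabla Y$, and let $S_0Y$ be the trace-free part of $SY$.

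\begin{lemma}\label{CZ}
There is a constant $C_0$ with the following property. Let $Y_1,Y_2,Y_3$ be vector fields on $\Sph^2$, let $\nu_1,\nu_2,\nu_3$ be functions with $\sum\nu_k^2=1$, and let $h>0$ be a constant. If a continuous function $e$ bounds pointwise the operator norms of the three endomorphisms $SY_k+h\nu_k\Id$, then
\[
h\leq C_0\Big(\int_{\Sph^2}e+\max_k\|Y_k\|_{L^\infty}\Big).
\]
\end{lemma}
\begin{proof}
The operator $S_0$ is the Cauchy--Riemann operator of $T\Sph^2$, so it is elliptic. Using a left parametrix we can write $\dv Y=T(S_0Y)+T'Y$, where $T$ is a classical pseudodifferential operator of order $0$ and $T'$ is smoothing. Operators of order $0$ are Calder\'on--Zygmund operators, hence of weak type $(1,1)$ \cite[Chapters I and VI]{St}. Therefore
\begin{align*}
\mathrm{Area}\{|\dv Y|\geq s\}\leq\frac Cs\big(\|S_0Y\|_{L^1}+\|Y\|_{L^\infty}\big),&&(\forall)s>0.
\end{align*}
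For some $k$, the set $\{|\nu_k|\geq\frac12\}$ has area at least $4\pi/3$. On this set $h\leq|\dv Y_k|+2e$, so it is covered by $\{|\dv Y_k|\geq h/2\}$ and $\{e\geq h/4\}$. Since $|S_0Y_k|\leq2e$, each of these two sets has area at most $\frac Ch\big(\int e+\|Y_k\|_{L^\infty}\big)$.
\end{proof}

\subsection{A lower bound for the flux}

\begin{prop}\label{lower}
Let $g$ be a metric \eqref{rot} with $m(r)\leq-\mu<0$ for small $r$, and let $u$ be a radial function associated to a weight $\chi$. For every $\Lambda>0$ there exist $r_0\in(0,r_1)$ and $\varepsilon>0$ with the following property. Let $g'$ be a metric on the shell $\mathcal S=[r_0,r_1]\times\Sph^2$, with $\Scal^{g'}\geq0$ and $\|g'-g\|_{C^1}\leq\varepsilon$. Then every $A\in\cCloc_{(\mathcal S,g')}$ satisfies
\[
I:=\int_{\mathcal S}\langle P,\Hess u\rangle\geq\Lambda,
\]
where all terms are computed for $g'$.
\end{prop}
\begin{proof}
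Fix $r_2<\min(1,r_1)$ so small that on $(0,r_2]$ we have $\chi=|\log r|^{-1/2}$ and
\begin{equation}\label{rdot}
\dot r\geq\sqrt{2\mu/r}\geq4C_0.
\end{equation}
Then fix $r_0<r_2$ such that
\begin{equation}\label{r0}
\frac{\sqrt{2\mu}}{C_0}\int_{r_0}^{r_2}\frac{dr}{r|\log r|}\geq2\Lambda.
\end{equation}
Below, $\dot r$ is the function $\sqrt{1-2m/r}$. The constants implicit in $O(\cdot)$ depend on $g$, $u$ and $\mathcal S$, but not on $g'$ or $A$. Let $n$ be the $g'$-unit normal to the spheres $\Sigma_r$, pointing towards increasing $r$, and let $e:=e(A,n)$.

We first bound $e$ from below on each sphere. The shell is simply connected, so there is an orthonormal frame satisfying \eqref{frame}. Along $\Sigma_r$ write $\xi_k=Y_k+\nu_kn$ with $Y_k$ tangent. Then $\sum\nu_k^2=|n|^2=1$. For a unit vector $X$ tangent to $\Sigma_r$,
\[
\langle\nabla_XY_k,X\rangle+\nu_k\langle\nabla_Xn,X\rangle=\langle\nabla_X\xi_k,X\rangle=-\langle X\times A(X),\xi_k\rangle.
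\]
By Lemma~\ref{alg}, the right-hand side has absolute value at most $e$. We have $\nabla_Xn=(\dot r/r)X+O(\varepsilon)$. The first derivatives of $Y_k$ are $O(1+|A|)$. So replacing the induced metric by $r^2g_{\Sph^2}$ changes the symmetrized derivative of $Y_k$ by $O(\varepsilon(1+|A|))$. As an endomorphism, this derivative is unchanged when the metric is multiplied by a constant.

Hence Lemma~\ref{CZ} applies on the unit sphere, with $h=\dot r/r$, with $\|Y_k\|_{L^\infty}\leq2/r$, and with a function $\tilde e=e+O(\varepsilon(1+|A|))$ in place of $e$. Using \eqref{rdot} we get
\begin{align}\label{slice}
\int_{\Sph^2}\tilde e(r,\cdot)\geq\frac{\dot r}{2C_0r}\geq\frac{\sqrt{2\mu}}{2C_0}\,r^{-3/2},&&r_0\leq r\leq r_2.
\end{align}

Next we relate $\tilde e$ to the integrand of $I$. Formula \eqref{hess} holds for $g'$ up to $O(\varepsilon)$. By \eqref{dual} and the compactness of $\mathcal S$, there is $\delta>0$ such that for all small $\varepsilon$,
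\begin{equation}\label{coer}
\langle P,\Hess u\rangle\geq\delta|A|\quad\text{on }\mathcal S.
\end{equation}
For $r\leq r_2$ we have $4\big(\frac12r\chi\chi'\big)^{1/2}=2/|\log r|$. Lemma~\ref{alg}, applied to $\sgn(\tr A)A$, gives
\[
\langle P,\Hess u\rangle\geq\frac{2\dot r}{r^{3/2}|\log r|}\,\tilde e-O(\varepsilon(1+|A|)).
\]
The volume form of $g'$ is $(1+O(\varepsilon))\,r^2\dot r^{-1}dr\,\mathrm{vol}_{\Sph^2}$. We integrate over $r_0\leq r\leq r_2$, use \eqref{slice} for the main term, and use \eqref{coer} to bound $\int|A|$ by $I/\delta$. This yields
\[
(1+O(\varepsilon))\,I\geq\frac{\sqrt{2\mu}}{C_0}\int_{r_0}^{r_2}\frac{dr}{r|\log r|}-O(\varepsilon).
\]
By \eqref{r0}, $I\geq\Lambda$ if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
Since $m'\geq0$, we have $m\leq-\mu<0$ for small $r$. Assume that a solution $A$ exists, and let $u$ be associated to a weight. The gradient of $u$ is an inward normal along the inner boundary of every shell. By Proposition~\ref{lower} with $g'=g$ and Lemma~\ref{flux},
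\[
\Lambda\leq3\int_{\Sigma_{r_1}}|A|\,|du|
\]
for every $\Lambda$, which is absurd.

For constant $m\geq0$, the Schwarzschild metric is induced on the graph $x_4=\sqrt{8m(|x|-2m)}$ in $\RR^4$. The parallel spinors of $\RR^4$ restrict to Cauchy spinors on it.
\end{proof}

\section{Complete metrics without Cauchy spinors}

\begin{theorem}\label{main}
Let $M$ be a connected non-compact oriented $3$-manifold. There is a non-empty set of complete Riemannian metrics on $M$, open in the strong (Whitney) $C^2$ topology, for which $\cCloc_M=\emptyset$. This set contains real-analytic metrics. None of its elements admits a Cauchy spinor, an orthonormal frame of divergence-free vector fields, or an isometric immersion in a hyperk\"ahler $4$-manifold.
\end{theorem}

The proof uses two constructions. The first inserts a capped singularity of negative mass at a given point, while keeping a given function admissible. The second provides an infinite tube with an admissible function, along which we shall repeat the first.

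\subsection{Inserting a negative mass}

\begin{lemma}\label{insert}
Let $B$ be a small open ball centered at $p$, on which $\Scal>0$ and $u$ is admissible. We can modify $g$ and $u$ in a compact subset of $B$ so that the following holds, for some open ball $D\Subset B$ and some compact shell $\mathcal S\subset B\setminus D$.
\begin{enumerate}
\item On $B\setminus D$ the scalar curvature is positive and $u$ is admissible.
\item The function $u$ is constant on $\partial D$, and its gradient points strictly out of $D$.
\item For every metric $g'$ sufficiently $C^2$-close to $g$ on $\mathcal S$ and every $A\in\cCloc_{(\mathcal S,g')}$, we have $\int_{\mathcal S}\langle P,\Hess u\rangle\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: making the metric round near $p$.} In normal coordinates $x$ for $g$, let $g_1$ be the metric of constant curvature $1$ having the same normal coordinates. Then $g_1-g=O(|x|^2)$. For every $\varepsilon>0$ there is a logarithmic cutoff $\eta$ with values in $[0,1]$, equal to $1$ near $0$, supported in $\{|x|<\varepsilon\}$, and such that $|x|\,|\partial\eta|+|x|^2|\partial^2\eta|\leq\varepsilon$. The metric $g+\eta(g_1-g)$ is $O(\varepsilon)$-close to $g$ in $C^1$, and its scalar curvature is $(1-\eta)\Scal^g+6\eta+O(\varepsilon)$. For small $\varepsilon$ the hypotheses are preserved. So we may assume that near $p$ the metric is \eqref{rot} with $m=r^3/2$.

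\emph{Step 2: making the function radial near $p$.} Let $w$ be the radial function with $\chi=r^{1/4}$ and $w(p)=0$. It is admissible away from $p$ by \eqref{hess}, and $w\sim\frac43r^{3/4}$. Fix a cutoff $\eta$ which equals $1$ near $p$ and is supported in the round region. For small $\varepsilon_1>0$, the function $u_1=u+\varepsilon_1\eta w$ is admissible on $B\setminus\{p\}$. It has a strict local minimum at $p$, because $\frac34<1$.

Choose a small ball $B'$ centered at $p$ and $\delta>0$ such that $u_1>u_1(p)+3\delta$ on $\partial B'$. Let $u_2=u_1(p)+\delta+\varepsilon_2w$, where $\varepsilon_2>0$ and $\varepsilon_2w<\delta$ on $\overline{B'}$. Let $\varrho$ be a smooth convex function with $\varrho(s)=|s|$ for $|s|\geq\delta/2$. On $B'$ we replace $u_1$ by the regularized maximum
\[
\tfrac12\big(u_1+u_2+\varrho(u_1-u_2)\big).
\]
This function equals $u_1$ near $\partial B'$ and $u_2$ near $p$. Its Hessian is a convex combination of $\Hess u_1$ and $\Hess u_2$, plus a non-negative term. So it is admissible away from $p$.

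\emph{Step 3: lowering the mass.} Now the metric is round and the function is radial, with $\chi=\varepsilon_2r^{1/4}$, on some set $\{0<r\leq r_1\}$. Replace $m$ by $r^3/2-\mu(r)$, where $\mu$ is non-increasing, positive near $0$, and zero near $r_1$. Then $m'>0$, so $\Scal>0$. Replace $\chi$ by a weight which agrees with it near $r_1$. Replace the function by the associated radial function for the new metric, unchanged near $r_1$.

Proposition~\ref{lower} with $\Lambda=1$ provides $r_0$. Let $\mathcal S=\{r_0\leq r\leq r_1\}$, and let $D$ be the ball $\{r<r_0\}$, including $p$. We extend the metric and the function from $B\setminus D$ smoothly over $D$ in an arbitrary way. The three properties hold.
\end{proof}

\subsection{An infinite tube}
Let $(\theta,\varphi)$ be polar coordinates on $\Sph^2$. On the half-cylinder $[0,\infty)\times\Sph^2$ consider the metric
\begin{align*}
g_0=dt^2+f(t)^2(d\theta^2+\sin^2\theta\,d\varphi^2),&&f(t)=1+\tfrac1{10}e^{-t}.
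\end{align*}
Its scalar curvature $2f^{-2}(1-f'^2-2ff'')$ is positive.

\begin{lemma}\label{tube}
There is a function $\rho(t)$, with $0<\rho<\frac12\exp(-11e^t)$, such that
\[
v:=\sin(\theta/2)\exp(-11e^t)-\rho(t)
\]
has the following property. On $\Omega:=\{v\geq0\}$ we have $dv\neq0$ and, for some continuous function $L>0$,
\begin{equation}\label{L}
\Hess v+L\,dv\otimes dv\in\Gamma^\circ.
\end{equation}
\end{lemma}
\begin{proof}
For a symmetric $H$ and a unit vector $n$,
\[
\tr(H+L\,n\otimes n)^2-|H+L\,n\otimes n|^2=\tr(H)^2-|H|^2+2L\tr_{n^\perp}H.
\]
So $H+L\,n\otimes n\in\Gamma^\circ$ for all large $L$ if $\tr_{n^\perp}H>0$. It is therefore enough to show that $dv\neq0$ and that $\Hess v$ has positive trace on $\ker dv$, away from the ray $\{\theta=0\}$.

Assume first that $\rho=0$. We may then replace $v$ by $w=\log v$. Put
\begin{align*}
a=11e^t,&&b=\frac{\cot(\theta/2)}{2f},&&k=-\frac{f'}f,
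\end{align*}
so that $ka\geq1$. In the orthonormal frame $(e_t,e_\theta,e_\varphi)$ we have $\nabla w=-a\,e_t+b\,e_\theta\neq0$ and
\[
\Hess w=\begin{bmatrix}-a&kb&0\\kb&ka-b^2-\frac1{4f^2}&0\\0&0&ka+b^2-\frac1{4f^2}\end{bmatrix}.
\]
The plane $\ker dw$ is spanned by $e_\varphi$ and $b\,e_t+a\,e_\theta$. The trace of $\Hess w$ on it, multiplied by $a^2+b^2$, equals
\[
a^2\Big(2ka-\frac1{2f^2}\Big)+b^2\Big(b^2-a+3ka-\frac1{4f^2}\Big)\geq a^2-ab^2+b^4>0.
\]
This extends by continuity to $\theta=\pi$, where $v$ is smooth.

Now consider a slab $j\leq t\leq j+1$ and functions $\rho$ with $\|\rho\|_{C^2}\leq1$ on it. As $\theta\to0$, the derivative $\partial_\theta v$ stays bounded below by a positive constant. The component $\Hess v(e_\varphi,e_\varphi)=f^{-2}\cot\theta\,\partial_\theta v-k\,\partial_tv$ tends to $+\infty$, and the other components stay bounded, uniformly in $\rho$. Since $e_\varphi\in\ker dv$, the required property holds for $0<\theta\leq\theta_j$, with $\theta_j$ independent of $\rho$. On the rest of the slab it holds for $C^2$-small $\rho$, by compactness. We choose $\rho>0$ small enough on every slab.
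\end{proof}

The set $\Omega$ is a solid tube, diffeomorphic to $[0,\infty)\times\overline{\mathbb D}^2$. For $c>0$ the set $\{v\geq c\}$ is compact. We can thus choose a function $\Theta$ on $(0,\infty)$ such that $\Theta'>0$, $\Theta''>0$, and $\Theta''(v)\geq L\,\Theta'(v)$ on $\{v>0\}$. Then
\[
u:=\Theta\circ v
\]
is admissible on $\{v>0\}$ for every metric satisfying \eqref{L}. Since $\Theta'$ is increasing and $v$ is bounded, $du$ is bounded on $\{t=0,\ v>0\}$.

\subsection{Proof of Theorem~\ref{main}}
Let $\Omega'\subset[-1,\infty)\times\Sph^2$ be a slightly larger closed solid tube, containing $\Omega$ in its interior. We embed $\Omega'$ in $M$ as a closed tubular neighborhood of a properly embedded ray. Extend $g_0$ from $\Omega'$ to a metric on $M$, and extend $t$ to a proper function $\tau$ which is bounded below. Add to the metric the term $\eta\,d\tau^2$, where $\eta\geq0$ vanishes on $\Omega$ and equals $1$ outside $\Omega'$. The result coincides with $g_0$ on $\Omega$ and satisfies $|d\tau|\leq1$.

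For $i\geq1$ let $p_i$ be the point $\{t=i,\ \theta=\pi\}$. The numbers $v(p_i)$ are positive and decrease strictly to $0$. Choose balls $B_i$ centered at $p_i$, with closure in $\{v>0,\ |t-i|<\frac14\}$, so small that the intervals $v(\overline{B_i})$ are pairwise disjoint. We apply Lemma~\ref{insert} in each $B_i$. This gives a metric $g$, a function still denoted $u$, balls $D_i$ and shells $\mathcal S_i$. The metric $g$ is complete, because a divergent path crosses infinitely many of the unchanged slabs $\{i+\frac14\leq\tau\leq i+\frac34\}$.

Consider the following conditions on a metric $g'$:
\begin{itemize}
\item $g'>\frac12g$ on $M$;
\item $\Scal^{g'}>0$ on $\Omega\setminus\bigcup D_i$;
\item \eqref{L} holds on $\Omega\setminus\bigcup B_i$, and $u$ is admissible on each $\overline{B_i}\setminus D_i$;
\item on each $\mathcal S_i$, the metric $g'$ is as close to $g$ as Lemma~\ref{insert} requires.
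\end{itemize}
They are open conditions on closed subsets of $M$, so they hold on a neighborhood of $g$ in the strong $C^2$ topology. Every metric $g'$ in this neighborhood is complete.

Assume that $A\in\cCloc_{(M,g')}$. Given $N$, choose $c_N$ strictly between the intervals $v(\overline{B_{N+1}})$ and $v(\overline{B_N})$, and let
\[
\Omega_N:=\{v\geq c_N\}\setminus(D_1\cup\dots\cup D_N)\subset\Omega.
\]
This is a compact domain on which $\Scal^{g'}>0$ and $u$ is admissible. Its boundary consists of a part of the disc $\Omega\cap\{t=0\}$, the surface $\{v=c_N\}$, and the spheres $\partial D_i$. The last two are regular level sets of $u$, along which $u$ increases inwards. Since $\langle P,\Hess u\rangle\geq0$ on $\Omega_N$, Lemmas~\ref{insert} and~\ref{flux} give
\[
N\leq\sum_{i=1}^N\int_{\mathcal S_i}\langle P,\Hess u\rangle\leq\int_{\Omega_N}\langle P,\Hess u\rangle\leq3\int_{\{t=0,\ v>0\}}|A|\,|du|.
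\]
The right-hand side is finite and independent of $N$, a contradiction. Thus $\cCloc_{(M,g')}=\emptyset$.

Real-analytic metrics are dense in the strong topology \cite[Chapter 2, \S5]{Hi}. An isometric immersion in a hyperk\"ahler $4$-manifold, or a divergence-free orthonormal frame, would produce a Cauchy spinor and hence an element of $\cCloc_{(M,g')}$. This ends the proof. \qed

\begin{rem}
On a closed manifold only finitely many balls can be inserted, and the argument gives a lower bound instead of a contradiction. For instance, fix a small ball $B\subset\Sph^3$. Step 3 of Lemma~\ref{insert}, applied with a large $\Lambda$, produces metrics on $\Sph^3$ which are round outside $B$ and for which $\int_{\partial B}|A|$ exceeds any prescribed number, for all solutions $A$. So an existence theorem for all closed manifolds could not come with bounds depending only on the local geometry.
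\end{rem}

\section{Conformal changes on closed manifolds}\label{closed}

\begin{theorem}\label{conformal}
Let $(M,g)$ be a closed connected oriented Riemannian $3$-manifold. Fix a homotopy class of oriented framings and $\varepsilon>0$. There is a smooth function $u$ with $|u|<\varepsilon$ such that $e^{2u}g$ carries a Cauchy spinor whose frame lies in the given class. If $g$ is real-analytic, then $u$ and the spinor can be chosen real-analytic, and $(M,e^{2u}g)$ is a hypersurface in a hyperk\"ahler $4$-manifold.
\end{theorem}

We first construct H\"older continuous solutions by convex integration, depending continuously on the metric. We then use the conformal factor to smooth them.

In this section a \emph{frame} is a field $E$ of oriented isomorphisms $\RR^3\to T_xM$. Its divergence, always taken for $g$, is a function $M\to\RR^3$. We set $G(E):=EE^*$, so that $E$ is orthonormal if and only if $G(E)=\Id$. Let $\Pi$ be the $L^2$-orthogonal projection on divergence-free fields, applied to each of the three components.

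\subsection{Corrugations}

\begin{lemma}\label{osc}
Let $\phi$ be a function with $d\phi\neq0$ on a compact set $Z\subset M$. Let $b(x,\theta)\in\mathrm{Hom}(\RR^3,\ker d\phi_x)$ be smooth, $2\pi$-periodic with mean zero in $\theta$, and zero for $x\notin Z$. Put
\begin{align*}
[b]:=\sup|\partial_\theta b|+\big\|\sup\nolimits_\theta|\nabla b|\big\|_{L^6},&&w(x):=b(x,\lambda\phi(x)),\quad\lambda\geq1.
\end{align*}
Then $\|w-\Pi w\|_{C^0}\leq C\lambda^{-1/4}[b]$ and $\|\Pi w\|_{W^{1,6}}\leq C\lambda[b]$, with $C$ independent of $b$ and $\lambda$.
\end{lemma}
\begin{proof}
Let $z=w-\Pi w$. Since $b$ takes values in $\ker d\phi$, we have $\dv w=(\dv b)(x,\lambda\phi)$. Elliptic estimates give $\|z\|_{W^{1,6}}\leq C[b]$, and the second inequality follows.

Let $B$ be the periodic primitive of $b$ in $\theta$ which vanishes at $\theta=0$. Let $X$ be a vector field with $X(\phi)=1$ on $Z$. Then
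\[
\lambda w=\nabla_X\big(B(x,\lambda\phi)\big)-(\nabla_XB)(x,\lambda\phi).
\]
As $\Pi$ has order $0$, this gives $\|z\|_{W^{-1,6}}\leq C\lambda^{-1}[b]$. Comparing $z$ with its mollification at a scale $s\leq1$, we get
\[
\|z\|_{C^0}\leq C\big(s^{1/2}\|z\|_{W^{1,6}}+s^{-3/2}\|z\|_{W^{-1,6}}\big).
\]
We take $s=\lambda^{-1/2}$.
\end{proof}

Let $E$ be a frame. At a point where $\zeta=\nabla\phi\neq0$, let $Q$ be the orthogonal projection of $\RR^3$ on $(E^*\zeta)^\perp$, and let $R(\vartheta)$ be the rotation of angle $\vartheta$ about $E^*\zeta$. The Bessel function $J_0(x)=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\theta)\,d\theta$ is even, with $J_0(x)=1-x^2/4+\cdots$. So near $s=0$ there is a smooth function $x(s)$ with $x(0)=0$ and $J_0(x(s))=(1+s^2)^{-1/2}$. Define
\[
K_\phi(E,s,\theta):=E\,\Big(\sqrt{1+s^2}\,R\big(x(s)\cos\theta\big)-\Id\Big)\,Q.
\]
This vanishes for $s=0$, has mean zero in $\theta$, and takes values in $\mathrm{Hom}(\RR^3,\ker d\phi)$. Moreover $G(E+K_\phi)=G(E)+s^2EQE^*$, that is,
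\begin{align}\label{gain}
G(E+K_\phi)=G(E)+s^2\omega_\phi(G(E)),&&\omega_\phi(G):=G-\frac{G\zeta\otimes G\zeta}{\langle G\zeta,\zeta\rangle}.
\end{align}

\begin{lemma}\label{stage}
Let $\gamma$ be a positive symmetric endomorphism field. There are constants $\kappa,\delta_0\in(0,1)$, $C$, and $\ell\geq2$ with the following property. Let $0<\delta\leq\delta_0$ and $\Lambda\geq1/\delta$. Let $E$ be a divergence-free frame and $H$ a symmetric endomorphism field with
\begin{align*}
|H-\gamma|\leq\delta_0,&&|G(E)-(1-\delta)H|\leq\kappa\delta,&&\|E\|_{W^{1,6}},\ \|H\|_{W^{1,6}}\leq\Lambda.
\end{align*}
Then there is a divergence-free frame $E'$, homotopic to $E$, with
\begin{align*}
|E'-E|\leq C\sqrt\delta,&&|G(E')-H|\leq\Lambda^{-2},&&\|E'\|_{W^{1,6}}\leq\Lambda^\ell.
\end{align*}
For fixed $\Lambda$, it depends continuously on $(E,H)$ in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
Given an orthonormal basis $(e_i)$, consider the six unit vectors $n=(e_i\pm e_j)/\sqrt2$, $i<j$. The endomorphisms $\Id-n\otimes n$ form a basis of the symmetric endomorphisms, and their sum is $4\,\Id$. If $\gamma^{1/2}\nabla\phi=n$, then $\omega_\phi(\gamma)=\gamma^{1/2}(\Id-n\otimes n)\gamma^{1/2}$. So near each point, $\gamma$ has positive coefficients in a basis consisting of six fields $\omega_\phi(\gamma)$. By a partition of unity we obtain functions $\phi_j,\eta_j$, $1\leq j\leq q$, with $d\phi_j\neq0$ on $\operatorname{supp}\eta_j$, such that the fields $\eta_j^2\omega_{\phi_j}(\gamma)$ span the symmetric endomorphisms at each point and have sum $\gamma$.

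For $c\in\RR^q$, let $\Psi(G,c)$ be the result of applying to $G$ the maps $G\mapsto G+c_j\eta_j^2\omega_{\phi_j}(G)$ in the order $j=1,\dots,q$. At each point, $\partial_c\Psi(\gamma,0)$ is onto and sends $\mathbf1=(1,\dots,1)$ to $\gamma$. Choose a smooth right inverse $T$ with $T\gamma=\mathbf1$. We apply the implicit function theorem to $B\mapsto\Psi(G,TB)$. It yields a smooth function $c(G,H)$, defined near $(\gamma,\gamma)$, with
\begin{align*}
\Psi(G,c(G,H))=H,&&c(G,G)=0,&&\partial_Hc(\gamma,\gamma)=T.
\end{align*}
Under our hypotheses, $(H-G(E))/\delta$ is within $\kappa+\delta_0$ of $\gamma$. So for small $\kappa$ and $\delta_0$, the components $c_j$ of $c(G(E),H)$ lie in $[\delta/2,2\delta]$. The functions $s_j=\eta_j\sqrt{c_j}$ are then smooth, with $|s_j|\leq C\sqrt\delta$ and $\|s_j\|_{W^{1,6}}\leq C\Lambda^{3/2}$.

Let $\Lambda_j=\Lambda^{2\cdot16^j}$. Starting from $E_0=E$, define
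\[
E_j=E_{j-1}+\Pi K_{\phi_j}\big(E_{j-1},s_j,\Lambda_{j-1}^{12}\phi_j\big).
\]
Assume inductively that $|E_{j-1}-E|\leq C\sqrt\delta$ and $\|E_{j-1}\|_{W^{1,6}}\leq\Lambda_{j-1}$. For small $\delta_0$ the values of $E_{j-1}$ stay in a fixed compact set of frames, so Lemma~\ref{osc} applies with $[b]\leq C\Lambda_{j-1}$. The projection $\Pi$ therefore changes the corrugation by at most $C\Lambda_{j-1}^{-2}\leq C\Lambda^{-4}$ in $C^0$. Also $\|E_j\|_{W^{1,6}}\leq C\Lambda_{j-1}^{13}\leq\Lambda_j$, because $\Lambda\geq1/\delta_0$ is large. This closes the induction.

By \eqref{gain}, $G(E_q)=\Psi(G(E),c)+O(\Lambda^{-4})=H+O(\Lambda^{-4})$. We take $E'=E_q$ and $\ell=2\cdot16^q$. For small $\delta_0$ the segment from $E$ to $E'$ consists of frames. Continuity is clear from the formulas.
\end{proof}

\subsection{H\"older continuous solutions}

\begin{prop}\label{holder}
Fix a homotopy class of framings. There exist $\beta>0$ and, for every smooth symmetric $H$ sufficiently $C^1$-close to $\Id$, a divergence-free frame $E(H)$ of class $C^\beta$ in this homotopy class with $G(E(H))=H$. The map $H\mapsto E(H)$ is continuous from $C^\infty$ to $C^\beta$.
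\end{prop}
\begin{proof}
Let $\mathcal G$ be the set of smooth positive symmetric fields $\gamma$ which are uniform limits of fields $G(E)$, where $E$ is a smooth divergence-free frame in the given class. By a theorem of Gromov, every framing is homotopic to a divergence-free one (\cite[p.~182]{Gr}, \cite[Appendix A]{Sa}). So $\mathcal G\neq\emptyset$.

The set $\mathcal G$ is closed for the $C^0$ topology and stable under multiplication by positive constants. It is also open. Indeed, for $\gamma\in\mathcal G$ choose $E$ with $|G(E)-(1-\delta_0)\gamma|\leq\kappa\delta_0/2$. Lemma~\ref{stage}, with $\delta=\delta_0$ and $\Lambda\to\infty$, shows that $\mathcal G$ contains every $H$ with $|H-\gamma|\leq\kappa\delta_0/2$. By connectedness, $\Id\in\mathcal G$.

We now use Lemma~\ref{stage} with $\gamma=\Id$. Fix $E_0$ in the given class with $|G(E_0)-(1-\delta_0)\Id|\leq\kappa\delta_0/2$. Choose a small $\delta_1$ and put $\delta_{k+1}=\delta_k^\ell$ for $k\geq1$. For $k\geq0$, let $E_{k+1}$ be the frame obtained from $E_k$ by the lemma, with target $(1-\delta_{k+1})H$ and parameters $\delta=\delta_k$, $\Lambda=1/\delta_{k+1}$. The hypotheses hold for $k=0$ if $H$ is close to $\Id$ and $\delta_1$ is small. They hold for $k\geq1$ because the previous step gives
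\begin{align*}
|G(E_k)-(1-\delta_k)H|\leq\delta_k^2,&&\|E_k\|_{W^{1,6}}\leq1/\delta_{k+1}.
\end{align*}
Since $W^{1,6}\subset C^{1/2}$, we have for $k\geq1$
\begin{align*}
\|E_{k+1}-E_k\|_{C^0}\leq C\delta_k^{1/2},&&\|E_{k+1}-E_k\|_{C^{1/2}}\leq C\delta_k^{-\ell^2}.
\end{align*}
For $\beta=1/(16\ell^2)$, interpolation gives $\|E_{k+1}-E_k\|_{C^\beta}\leq C\delta_k^{1/4}$. So $E_k$ converges in $C^\beta$, uniformly in $H$, and the limit has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{conformal}}
Fix $0<\alpha<\beta$ and let $O_0:=E(\Id)$. Let $\pi$ be the orthogonal projection of $\mathrm{End}(TM)$ on $\RR\,\Id\oplus\Lambda^2M$. Let $\mathcal Y$ be the Banach space of divergences of $C^\alpha$ sections of $\mathrm{Hom}(\RR^3,TM)$, with the quotient norm. For $y:M\to\RR^3$ we view $\nabla y$ as such a section.

Given a $C^\alpha$ frame $F$ near $O_0$, let $O=G(F)^{-1/2}F$ be its orthonormalization. For $y\in C^{1,\alpha}(M,\RR^3)$ and a small symmetric field $h$, define
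\[
\Phi(y,h,F):=\dv\Big((\Id+h)^{1/2}\exp\big(\pi(\nabla y\,O^*)\big)\,O\Big)\in\mathcal Y.
\]
This is a smooth map of Banach spaces, and
\begin{equation}\label{family}
\Phi\big(0,h,E(\Id+h)\big)=0.
\end{equation}
Its derivative in $(y,h)$ at $(0,0,O_0)$, evaluated on a test function $z:M\to\RR^3$, is
\[
-\int_M\big\langle\pi(\nabla y\,O_0^*),\pi(\nabla z\,O_0^*)\big\rangle-\frac12\int_M\langle h,\nabla z\,O_0^*\rangle.
\]
The first integral is a symmetric bilinear form with H\"older coefficients. It satisfies the Legendre--Hadamard condition, because an endomorphism of rank one is never symmetric and trace-free. We use G\aa rding's inequality and Schauder theory for such systems \cite[Chapter 6]{Mo}. The kernel $\mathcal N$ of the form is finite-dimensional and contained in $C^{1,\alpha}$. The image of $\partial_y\Phi$ consists of the elements of $\mathcal Y$ which vanish on $\mathcal N$.

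All elements of $\mathcal Y$ vanish on constants. For a non-constant $z\in\mathcal N$, the field $\nabla z\,O_0^*$ is symmetric and not identically zero. So we can choose a finite-dimensional space $V$ of smooth symmetric fields such that the second integral pairs $V$ perfectly with $\mathcal N/\RR^3$. The derivative of $\Phi$ is then an isomorphism from $\mathcal N^\perp\times V$ to $\mathcal Y$, where $\mathcal N^\perp$ is the $L^2$-orthogonal complement in $C^{1,\alpha}$.

By the implicit function theorem, for $F$ near $O_0$ the equation $\Phi=0$ has a unique small solution $(y(F),h(F))\in\mathcal N^\perp\times V$, which depends continuously on $F$. By \eqref{family} and uniqueness, $h(E(\Id+h'))=h'$ for all $h'$ in a small closed ball $\mathcal B\subset V$.

The frames $E(\Id+h')$ are of class $C^\beta$, so they can be approximated in $C^\alpha$ by smooth frames. Using a partition of unity on $\mathcal B$, we find a continuous family of smooth frames $F(h')$, uniformly as close to $E(\Id+h')$ as we wish. Then $h'\mapsto h'-h(F(h'))$ maps $\mathcal B$ to itself. By Brouwer's theorem there is a smooth frame $F$ with $h(F)=0$.

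For this $F$ and $y=y(F)$, the frame
\[
E:=\exp\big(\pi(\nabla y\,O^*)\big)\,O
\]
is divergence-free. By shrinking $\mathcal B$ and improving the approximation, we make $y$ arbitrarily small in $C^{1,\alpha}$ and $E$ arbitrarily close to $O_0$. The equation $\dv E=0$ is a quasilinear system for $y$ with smooth coefficients, and it satisfies the Legendre--Hadamard condition along $y$. Hence $y$ is smooth \cite[Chapter 6]{Mo}.

We have $E=e^{2u}O'$, where $O'$ is orthonormal and $u=\frac16\tr(\nabla y\,O^*)$ is small. The frame $e^{-u}O'$ is orthonormal for $e^{2u}g$. Its contraction with the volume form $e^{3u}\mathrm{vol}_g$ equals $E\lrcorner\,\mathrm{vol}_g$, which is closed. So this frame is divergence-free for $e^{2u}g$, and it defines a Cauchy spinor in the given homotopy class.

If $g$ is real-analytic, we choose the frames $F(h')$ real-analytic. The system for $y$ is then analytic, and so is $y$ \cite[Chapter 6]{Mo}. The embedding follows from \cite[Theorem 1.1]{AMM}. \qed

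\begin{thebibliography}{99}

\bibitem{AMM} B.~Ammann, A.~Moroianu, S.~Moroianu, \emph{The Cauchy problems for Einstein metrics and parallel spinors}, Comm. Math. Phys. \textbf{320} (2013), 173--198.

\bibitem{Ar} D.~Artacho, \emph{Generalised Killing spinors on three-dimensional Lie groups}, Manuscripta Math. \textbf{176} (2025).

\bibitem{Br} R.~L.~Bryant, \emph{Non-embedding and non-extension results in special holonomy}, in: The many facets of geometry, Oxford Univ. Press, 2010, 346--367.

\bibitem{CDS} S.~Conti, C.~De Lellis, L.~Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in: Nonlinear partial differential equations, Abel Symp. \textbf{7}, Springer, 2012, 83--116.

\bibitem{FLS} J.~Fine, J.~D.~Lotay, M.~Singer, \emph{The space of hyperk\"ahler metrics on a $4$-manifold with boundary}, Forum Math. Sigma \textbf{5} (2017), e6.

\bibitem{FM} B.~Flamencourt, S.~Moroianu, \emph{Cauchy spinors on $3$-manifolds}, J. Geom. Anal. \textbf{32} (2022); arXiv:2110.15386.

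\bibitem{Fr} T.~Friedrich, \emph{On the spinor representation of surfaces in Euclidean $3$-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

\bibitem{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hi} M.~W.~Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{HW} L.-H.~Huang, D.~Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. \textbf{95} (2013), 249--278.

\bibitem{Ku} N.~H.~Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{La} M.-K.~G.~Lam, \emph{The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.

\bibitem{Lin} F.~Lin, \emph{Divergence-free framings of three-manifolds via eigenspinors}, arXiv:2404.14331.

\bibitem{MS} A.~Moroianu, U.~Semmelmann, \emph{Generalized Killing spinors and Lagrangian graphs}, Differential Geom. Appl. \textbf{37} (2014), 141--151.

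\bibitem{Mo} C.~B.~Morrey Jr., \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{Na} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Re} R.~C.~Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Sa} D.~Salamon, \emph{The three-dimensional Fueter equation and divergence-free frames}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 1--28.

\bibitem{St} E.~M.~Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.

\bibitem{TW} N.~S.~Trudinger, X.-J.~Wang, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999), 579--604.

\end{thebibliography}

\end{document}
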